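\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{enumeratei}{\begin{enumerate}[label=\upshape(\alph*)]}{\end{enumerate}}

\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\fit#1{{\bf F}(#1)}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Sz}{{\rm Sz}}
\newcommand{\ord}{{\rm o}}

\begin{document}

\title{The factor groups of equal order pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

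\begin{abstract}
A finite group $G$ and a normal subgroup $1<N<G$ form an equal order pair if element orders are constant on each nontrivial coset of $N$. We prove that in this situation either $N$ or $G/N$ has prime-power order, or $G/N$ is a Frobenius complement. More precisely, we give necessary and sufficient conditions for a group $H$ and a set of primes $\pi$ to occur as $G/N$ and $\pi(N)$. The conditions are structural, except in one case involving $\SL_2(17)$ and the prime $3$, which does occur and is decided by linear algebra. When $G/N$ is a prescribed $p$-group, we also determine which groups can be subgroups of $N$.
\end{abstract}

\maketitle

\section{Introduction}

Groups are finite throughout, apart from the free groups and free products used in some constructions. Let $N$ be a normal subgroup of $G$ with $1<N<G$. If each nontrivial coset of $N$ lies in a single conjugacy class, then $(G,N)$ is a {\it Camina pair}, and the basic theorem on such pairs, due to A.~R. Camina \cite{camina}, says that either $N$ or $G/N$ has prime-power order, or $G$ is a Frobenius group with kernel $N$. The following weaker notion was introduced by A.~R. Camina, R.~D. Camina, M.~L. Lewis, E. Pacifici, L. Sanus and M. Vergani in \cite{EOP}.

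\medskip
\noindent{\bf Definition:} The pair $(G,N)$ is an {\it equal order pair} if $\ord(xn)=\ord(x)$ whenever $x\in G\setminus N$ and $n\in N$. Here $\ord(x)$ denotes the order of $x$.
\medskip

Theorems B, C and D of \cite{EOP} restrict the factor group $G/N$ and the set $\pi(N)$ of prime divisors of $|N|$. If $N$ is not nilpotent, then $G/N$ is a $p$-group. If $N$ is nilpotent and $p\in\pi(N)$, then for every prime $q\ne p$ the Sylow $q$-subgroups of $G/N$ are cyclic or generalized quaternion. If $G/N$ is nonsolvable and $|\pi(N)|\geq 2$, then the solvable residual of $G/N$ is $\SL_2(\ell)$ with $\ell\in\mathcal R\cup\{7,17\}$, where
$$\mathcal R=\{\ell=2^a3^b+1\;:\;a\geq 2,\ b\geq 0,\ \text{both $\ell$ and $(\ell+1)/2$ are prime}\}.$$
Since then, T.~T.~H. Quan and H.~P. Tong-Viet \cite{QT} have studied the same condition for non-normal subgroups, and M. T\u arn\u auceanu \cite{T} has asked for a study of the pairs in which $N$ is isolated. As far as we know, the necessary conditions of \cite{EOP} remain the best available information on $G/N$. Our main result extends Camina's theorem to equal order pairs and replaces those conditions by necessary and sufficient ones.

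\begin{ThmA}
If $(G,N)$ is an equal order pair, then either $N$ or $G/N$ has prime-power order, or $G/N$ is a Frobenius complement. More precisely, let $H\neq 1$ be a group and $\pi$ a nonempty finite set of primes. There is an equal order pair $(G,N)$ with $G/N\cong H$ and $\pi(N)=\pi$ if and only if one of the following holds.
\begin{enumeratei}
\item $H$ is a Frobenius complement.
\item $H$ is a $p$-group for some $p\in\pi$.
\item $\pi=\{p\}$, and $H$ satisfies the conditions of Theorem~B for the prime $p$.
\end{enumeratei}
When $|\pi|\geq 2$, the subgroup $N$ can be chosen nilpotent if and only if {\rm (a)} holds, and non-nilpotent if and only if {\rm (b)} holds.
\end{ThmA}

No coprimality between $\pi$ and $|H|$ is required in (a). Since the solvable residual of a nonsolvable Frobenius complement is $\SL_2(5)$, the only prime of $\mathcal R\cup\{7,17\}$ that actually arises in \cite[Theorem~C]{EOP} is $5$, and it arises with every set $\pi(N)$. The first assertion of Theorem~A is proved without the classification of finite simple groups.

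Most of the work concerns case (c). Let us call a group $H$ {\it $p$-admissible} if $H\cong G/N$ for some equal order pair in which $N$ is a $p$-group. The description of these groups is in terms of the subgroup $\Omega(H)$ generated by all the elements of prime order of $H$. In one case it also involves an $\F_3H$-module $T(H)$, which is an explicit quotient of a relation module of $H$ and is defined in Section~\ref{pgroup}.

\begin{ThmB}
Let $H\ne1$ be a group, $p$ a prime and $\Omega=\Omega(H)$. Then $H$ is $p$-admissible if and only if $\Omega/\oh p\Omega\cong C\times L$, where $C$ is cyclic of order coprime to $p|L|$, and one of the following holds.
\begin{enumeratei}
\item $L=1$, or $p$ is odd and $L\cong\SL_2(m)$, where $m$ is $3$, $5$ or a power of $p$.
\item $p=2$, every involution of $H$ lies in $\oh 2H$, and $L$ is $\SL_2(2^a)$ with $a\geq2$, or $\Sz(2^b)$ with $b\geq3$ odd, or $\SL_2(2^a)\times\Sz(2^b)$ with $a,b\geq3$ odd and coprime.
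\item $p=3$, every element of order $3$ of $H$ lies in $\oh 3H$, and $L\cong\SL_2(\ell)$ with $5<\ell\in\mathcal R\cup\{7,17\}$.
\item $p=3$, some element of order $3$ of $H$ lies outside $\oh 3H$, $L\cong\SL_2(17)$, and $T(H)\neq0$.
\end{enumeratei}
In cases {\rm (a), (b), (c)} the pair can be taken to be $(V\rtimes H,V)$ for an $\F_pH$-module $V$. In case {\rm (d)} the group $G$ never splits over $N$.
\end{ThmB}

For example, $G/N$ is never a nonabelian simple group. For solvable $H$ the criterion reduces to a condition on the subgroups whose order is a product of two primes (Remark~\ref{solvable}). Case (d) is the one place where our criterion is a computation rather than a description of the structure of $H$. Neither the case nor its last condition can be omitted, as Proposition~\ref{seventeen} shows.

Finally, suppose that $G/N$ is a $p$-group. It is asked in \cite[Section~6]{EOP} whether the Fitting height of a solvable $N$ is bounded. We show that, whatever the $p$-group $G/N$ may be, composition factors are the only obstruction to embedding a group in $N$.

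\begin{ThmC}
Let $H\neq1$ be a $p$-group and let $K$ be any group. There is an equal order pair $(G,N)$ such that $G/N\cong H$ and $K$ embeds in $N$ if and only if either $K$ is solvable, or $p=2$ and each nonabelian composition factor of $K$ is ${\rm A}_5$ or $\PSL_2(3^{2^r})$ for some $r\geq1$. In this case one can take $\pi(N)=\pi(K)\cup\{p\}$.
\end{ThmC}

In particular, there is no bound on the Fitting height of a solvable $N$, nor on the nonsolvable length of $N$ in general. The necessity of the condition follows quickly from results of R.~M. Guralnick and G. Navarro \cite{GN} and of A. Lucchini and N. Otmen \cite{LO}, and is essentially \cite[Theorem~D(c)]{EOP} (but see Remark~\ref{chief}). The new part is the converse. Its closest antecedent is C.~M. Scoppola's theorem that there is no restriction on the Sylow subgroups of Frobenius--Wielandt complements \cite{scoppola}.

\section{Preliminary results}

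We first collect some elementary facts, most of which are in \cite[Section~2]{EOP}.

\begin{lemma}\label{basic}
Let $(G,N)$ be an equal order pair.
\begin{enumeratei}
\item If $X\leq G$ and $1<X\cap N<X$, then $(X,X\cap N)$ is an equal order pair.
\item If $x\in G\setminus N$ and $n\in\cent Nx$ have coprime orders, then $n=1$.
\item If $G\setminus N$ contains an element of prime order, then $N$ is nilpotent. If it contains an involution, then $N$ is abelian.
\item If $N$ is nilpotent, then $G/N$ is $p$-admissible for every $p\in\pi(N)$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Part (a) is immediate, and (b) follows from $\ord(x)=\ord(xn)=\ord(x)\ord(n)$. Part (c) is \cite[Proposition~2.4(a),(b)]{EOP}. For (d), let $g\in G\setminus N$ and $n=\ord(gN)$. The order of $g$ modulo $\oh{p'}N$ is $n$ times the $p$-part of $\ord(g)/n$, so it depends only on $gN$.
\end{proof}

Modules will be finite right modules unless otherwise stated. For a subgroup $X$ of $H$, let $\widehat X=\sum_{x\in X}x$ be its {\it norm} in the group ring. We call a nonzero $H$-module $V$ {\it norm-free} if $V\widehat X=0$ for all subgroups $X$ of prime order, and hence for all nontrivial subgroups $X$. As in \cite{FLT}, a nonzero module in characteristic $p$ is {\it $p'$-semiregular} if no nontrivial $p'$-element fixes a nonzero vector. Equivalently, $V\widehat X=0$ for all $X$ of prime order different from $p$.

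Let $H=G/N$. We say that $Y\leq H$ {\it lifts to $G$} if $N$ has a complement in the preimage of $Y$. If $V\leq\zent N$ is normal in $G$ and $Y=\langle gN\rangle$ has order $n$, then
\begin{equation}\label{power}
(gv)^n=g^n\cdot(v\widehat Y)\qquad\text{for all }v\in V.
\end{equation}
In particular, if $H\ne1$ and $V$ is a norm-free $H$-module, then $(V\rtimes H,V)$ is an equal order pair. For extensions that need not split we have the following criterion.

\begin{lemma}\label{criterion}
Let $V$ be an elementary abelian normal $p$-subgroup of $G$ with $1<V<G$. Then $(G,V)$ is an equal order pair if and only if $V\widehat X=0$ for every subgroup $X\leq G/V$ of prime order that lifts to $G$.
\end{lemma}

\begin{proof}
For necessity, apply (\ref{power}) to a generator of a lift of $X$. Conversely, let $g\in G\setminus V$ and let $Y=\langle gV\rangle$ have order $n$. If some subgroup of prime order of $Y$ lifts, then $V\widehat Y=0$, and by (\ref{power}) all elements of $gV$ have order $n\cdot\ord(g^n)$. Otherwise no element of $gV$ has order $n$, so they all have order $np$.
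\end{proof}

\begin{lemma}\label{split}
Let $(G,N)$ be an equal order pair where $N$ is a $p$-group. Set $H=G/N$ and let $V\leq N$ be a minimal normal subgroup of $G$.
\begin{enumeratei}
\item $V$ is a $p'$-semiregular module for $H$ and for $H/\oh pH$.
\item If $Y\leq H$ lifts to $G$, then $V$ is norm-free for $Y$.
\item If $Y\leq H$ and $\oh{p'}Y\neq1$, then $Y$ lifts to $G$.
\end{enumeratei}
\end{lemma}

\begin{proof}
The group $\oh pG$ centralizes $V$, and a $p'$-element of a quotient of $G$ is the image of a $p'$-element of $G$. So (a) follows from Lemma~\ref{basic}(b), while (b) follows from (\ref{power}). For (c), let $G_0$ be the preimage of $Y$, and let $Q$ be a complement to $N$ in the preimage of $\oh{p'}Y$. The Frattini argument gives $G_0=N\norm{G_0}Q$, and $\norm NQ=\cent NQ=1$ by Lemma~\ref{basic}(b).
\end{proof}

Part (c) gives control of the elements of order $p$, on which semiregularity says nothing. We combine it with the two classical obstructions to being a Frobenius complement; see \cite[Theorem~2.11]{BFHP} for their formulation in terms of norms in characteristic $0$. Consider the following condition on a group.
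\begin{itemize}
\item[$(\ast_p)$] If $q\neq p$ and $r$ are primes, not necessarily distinct, then every subgroup of order $qr$ that has a normal subgroup of order $q$ is cyclic.
\end{itemize}
Note that $r=p$ is allowed. Under this condition, the Sylow $q$-subgroups for $q\neq p$ are cyclic or generalized quaternion.

\begin{lemma}\label{star}
Every $p$-admissible group satisfies $(\ast_p)$.
\end{lemma}

\begin{proof}
A subgroup $Y$ violating the condition is partitioned by $q+1$ subgroups $X_i$ of prime order, so $q\cdot1=\sum_i\widehat{X_i}-\widehat Y$. By Lemma~\ref{split}, the right-hand side annihilates a nonzero $\F_pY$-module. This is impossible because $q\neq p$.
\end{proof}

\begin{lemma}\label{SL}
Let $\ell>5$ and $p\neq\ell$ be primes, and let $V$ be a $p'$-semiregular module for $L=\SL_2(\ell)$. Then $V\widehat X\neq0$ for every subgroup $X\leq L$ of order $3$. Consequently, no $p$-admissible group has a subgroup isomorphic to $L$.
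\end{lemma}

\begin{proof}
Suppose that $V\widehat X=0$. The subgroups of order $3$ in $L$ are conjugate, so $1+x+x^2$ annihilates $V$ for every $x$ of order $3$. We use the familiar argument on pairs of quadratic operators. Set
$$a=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad u=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=-au.$$
Both $a$ and $b$ have trace $-1$, hence order $3$. They generate $L$, since $\langle a,b\rangle$ contains the distinct Sylow $\ell$-subgroups $\langle u\rangle$ and $\langle u\rangle^a$. Extend scalars to an algebraically closed field and take an eigenvector $v$ of $a^{-1}b$. The subspace $U=\langle v,va^{-1}\rangle=\langle v,vb^{-1}\rangle$ is invariant under $a^{-1}$ and $b^{-1}$, so it is a submodule. The eigenvalues of $u$ on $U$ are primitive $\ell$th roots of unity. As $u$ is conjugate to $(\ell-1)/2\geq3$ of its powers, there are at least three of them, whereas $\dim U\leq2$.

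For the last claim, note that $X\zent L$ is cyclic of order $6$, so it has a nontrivial normal $p'$-subgroup. Lemma~\ref{split} would then give a $p'$-semiregular module annihilated by $\widehat X$.
\end{proof}

We shall also need a standard property of relation modules.

\begin{lemma}\label{free}
Let $R$ be a normal subgroup of finite index in a free group $F$, and let $g\in F$. If the prime $p$ divides $n=\ord(gR)$, then $g^n\notin R'R^p$.
\end{lemma}

\begin{proof}
The group $R\langle g\rangle$ is free. Hence its homomorphism onto $\Z/n\Z$ with kernel $R$ and $g\mapsto1$ lifts to a homomorphism $\theta$ into $\Z/pn\Z$. Now $|\theta(R)|$ divides $p$, so $\theta(R'R^p)=0$. On the other hand $\theta(g^n)=n\neq0$, because $pn$ divides $n^2$.
\end{proof}

\section{The elements of prime order in $G/N$}

For a prime $p$, let $\mathcal L_p$ be the following list of groups.
\begin{itemize}
\item If $p=2$: the groups $L$ in Theorem~B(b).
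\item If $p=3$: the groups $\SL_2(3^a)$ with $a\geq2$, and $\SL_2(\ell)$ with $\ell\in\mathcal R\cup\{7,17\}$.
\item If $p\geq5$: the groups $\SL_2(p^a)$ with $a\geq1$, and $\SL_2(5)$.
\end{itemize}
The next result is due to P. Fleischmann, W. Lempken and P.~H. Tiep \cite[Theorem~4.1]{FLT} (see also \cite[Proposition~5.5]{BT}). When $p\nmid|L|$, it is Zassenhaus' theorem on perfect Frobenius complements.

\begin{theorem}\label{FLT}
If $L\neq1$ is a perfect group with $\oh pL=1$ that has a $p'$-semiregular $\F_pL$-module, then $L\in\mathcal L_p$.
\end{theorem}

Condition $(\ast_p)$ does not pass from $H$ to $H/\oh pH$, but it still governs the images of the elements of prime order.

\begin{lemma}\label{lifting}
Suppose that $H$ satisfies $(\ast_p)$, and set $\overline H=H/\oh pH$. If $x\in H$ has prime order and $\overline x$ normalizes a subgroup of $\overline H$ of prime order $q\neq p$, then $\overline x$ centralizes that subgroup.
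\end{lemma}

\begin{proof}
Suppose not, and set $r=\ord(x)$ and $O=\oh pH$. Then $x\in Y\setminus O$ for a subgroup $Y\geq O$ such that $Y/O$ is a Frobenius group of order $qr$ with kernel of order $q$. If $r\neq p$, a complement to $O$ in $Y$ violates $(\ast_p)$. So $r=p$, and it suffices to show that $x$ normalizes a Sylow $q$-subgroup of $Y$. We prove this by induction on $|O|$, for any group $Y$ with a normal $p$-subgroup $O$ such that $Y/O$ is as described, and any $x\in Y\setminus O$ of order $p$.

We may assume $O\neq1$. Let $W\leq O$ be a minimal normal subgroup of $Y$. By induction, $x$ normalizes $WQ$ for some Sylow $q$-subgroup $Q$. It therefore normalizes $U=[W,Q]=(WQ)'$ and $UQ={\bf O}^p(WQ)$. Since $\cent UQ=1$, the normalizer of $Q$ in $UQ\langle x\rangle$ is a complement to $U$, and so it contains an element $y\in xU$ of order $p$. Over a splitting field, $\langle x\rangle$ permutes the eigenspaces of $Q$ on $U$ in regular orbits. Thus $U$ is a free $\F_p\langle x\rangle$-module, and $H^1(\langle x\rangle,U)=0$. It follows that $x$ is conjugate to $y$ under $U$, so $x$ normalizes a conjugate of $Q$.
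\end{proof}

The following proposition is a modular counterpart of the classical description of the subgroup generated by the elements of prime order in a Frobenius complement.

\begin{proposition}\label{structure}
Suppose that $H$ satisfies $(\ast_p)$. Set $\Omega=\Omega(H)$ and $D=\Omega/\oh p\Omega$, and assume that the layer $E={\bf E}(D)$ is trivial or belongs to $\mathcal L_p$. Then $D=C\times L$, where $C$ is cyclic of order coprime to $p|L|$, and either $L=E$, or $p$ is odd and $L\cong\SL_2(3)$. If $p=2$, then every involution of $H$ lies in $\oh 2H$.
\end{proposition}

\begin{proof}
Since $\oh p\Omega=\Omega\cap\oh pH$, we may assume $H=\Omega$. Let $\mathcal S$ be the set of nontrivial images in $D$ of elements of prime order of $H$, so that $D=\langle\mathcal S\rangle$. For a prime $q\neq p$, the $q$-subgroups of $D$ are cyclic or generalized quaternion. We start with three observations about an element $s\in\mathcal S$.

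(i) {\it If $\ord(s)=q\neq p$, then $s$ lies in every normal subgroup of $D$ of order divisible by $q$.} Indeed, $\langle s\rangle$ is the only subgroup of order $q$ in a Sylow $q$-subgroup containing it.

(ii) {\it If $s$ normalizes a $q$-subgroup $Q$, where $q\neq p$, then $s$ centralizes $Q$, unless $Q\cong{\rm Q}_8$ and $\ord(s)=3$.} If $\ord(s)=q$, then $\langle s\rangle$ is the only subgroup of order $q$ in $Q\langle s\rangle$, so it is central there. Suppose $\ord(s)\neq q$. If $Q\ne 1$ is cyclic, then $s$ centralizes its subgroup of order $q$ by Lemma~\ref{lifting}, and hence centralizes $Q$ by coprime action. If $Q$ is generalized quaternion, then ${\rm Aut}(Q)$ is a $2$-group, except that ${\rm Aut}({\rm Q}_8)\cong{\rm S}_4$.

(iii) {\it If $p=2$, then $\ord(s)\neq2$.} By Baer's theorem \cite[Theorem~2.13]{isaacs}, an involution outside $\oh 2D=1$ inverts an element of odd prime order, and (ii) forbids this for $s$. This proves the last claim of the proposition.

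The Fitting subgroup $F=\fit D$ is a $p'$-group. By (ii), either $F$ is central in $D$, and hence cyclic, or $F=Q\times Z$ with $Q\cong{\rm Q}_8$ and $Z$ a central cyclic subgroup of odd order. We claim that $D=LZ$, where $L$ is as in the statement and $Z$ is a central cyclic $p'$-subgroup.

Suppose first that $E=1$, so that $\cent DF\leq F$. If $F$ is central, then $D=F$ and we take $L=1$. Otherwise $p$ is odd and $F=Q\times Z$ as above. By (ii), $D/\cent DQ$ is a subgroup of ${\rm S}_4$ generated by elements of order $3$. It contains ${\rm Inn}(Q)$, so it is ${\rm A}_4$. As $\cent DQ=\cent DF\leq F$, we get $D=F\langle s\rangle$ for some $s\in\mathcal S$ of order $3$, and we take $L=Q\langle s\rangle\cong\SL_2(3)$.

Now suppose that $E\neq1$. If $p$ is odd, then $E$ contains a copy of ${\rm Q}_8$, and a generalized quaternion group does not contain two nonabelian subgroups that centralize each other. So $F$ is central for every $p$, and $\cent DE=\cent D{EF}=F$. The claim will follow, with $L=E$ and $Z=F$, once we know that every $s\in\mathcal S$ induces an inner automorphism on $E$. Set $r=\ord(s)$. If $r\neq p$ divides $|E|$, then $s\in E$ by (i).

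Assume that $r\nmid|E|$. Then $s$ normalizes a Sylow $q$-subgroup of $E$ for each prime $q$, and for $q\neq p$ it centralizes this subgroup by (ii). (The exception in (ii) would require $r=3$ and $p$ odd, but then $3$ divides $|E|$.) Hence $E=\cent EsP$ for an $s$-invariant Sylow $p$-subgroup $P$ of $E$. Thus $[E,s]\leq P$, and so $[E,s]\leq\oh pE=1$.

Assume finally that $r=p$ divides $|E|$. By (iii), $p$ is odd, so $E=\SL_2(m)$ for an odd prime power $m$. If the automorphism induced by $s$ is not inner, then it lies in the coset of a field automorphism of order $p$, and it is conjugate in ${\rm Aut}(E)$ to that field automorphism by \cite[Proposition~4.9.1(d)]{GLS}. Therefore $s$ normalizes, but does not centralize, a cyclic subgroup of order $m-1$. Here $m$ is not prime, so it is a power of $p$, and we have contradicted (ii). The claim is proved.

Now $D/L$ is a cyclic $p'$-group generated by the image of $\mathcal S$. For each prime $q$ dividing $|D/L|$ there is thus an element of $\mathcal S\setminus L$ of order $q$, and (i) gives $q\nmid|L|$. So $L$ is a normal Hall subgroup of $D$, and it is complemented by a Hall subgroup $C$ of $Z$.
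\end{proof}

In the opposite direction, we can build modules for $H$ from modules for $L$.

\begin{lemma}\label{module}
Set $\Omega=\Omega(H)$, and suppose that $\Omega/\oh p\Omega=C\times L$ with $C$ cyclic of order coprime to $p|L|$. If one of {\rm (a), (b), (c)} of Theorem~B holds, then $H$ has a norm-free $\F_pH$-module.
\end{lemma}

\begin{proof}
Let $k$ be a sufficiently large finite field of characteristic $p$. We first recall a $p'$-semiregular $kL$-module $U$ in each case (compare \cite{FLT}). If $L=1$, take $U=k$. In the rest of case (a), $L$ embeds in $\SL_2(k)$, because $\SL_2(3)\leq\SL_2(5)\leq\SL_2(p^2)$ for odd $p$, and we take $U=k^2$. In case (b), take the natural module of dimension $2$ or $4$, or the tensor product of the two. In the last case the orders of the two factors of $L$ have no common odd prime divisor, so an element of odd prime order lies in one of the factors.

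In case (c), take the reduction modulo $3$ of a faithful irreducible complex representation of degree $(\ell-1)/2$ if $\ell\neq7$, and of degree $6$ if $\ell=7$. The prime divisors of $|L|$ other than $3$ are $2$, $\ell$ and, when $\ell\in\mathcal R$, the prime $(\ell+1)/2$. The involution acts as $-1$. On elements of order $\ell$ the character takes the values $(-1\pm\sqrt\ell)/2$ equally often, or the value $-1$ if $\ell=7$. For $\ell\in\mathcal R$ it takes the value $-1$ on elements of order $(\ell+1)/2$. So the character sums to $0$ over every subgroup of prime order other than $3$, as required.

Let $C$ act on $U$ faithfully by scalars, and view $U$ as an $\Omega$-module. An element of prime order in $C\times L$ lies in $C$ or in $L$, so $U$ is $p'$-semiregular for $\Omega$. If $X=\langle x\rangle\leq\Omega$ has order $p$, then $\widehat X=(x-1)^{p-1}$ in $k\Omega$. This annihilates $U$, since either $x\in\oh p\Omega$ acts trivially, or $p\geq3$ and $\dim_kU=2$. Hence $U$ is norm-free for $\Omega$, and so are its $H$-conjugates. The module induced from $U$ to $H$ restricts to $\Omega$ as a direct sum of such conjugates. It is norm-free for $H$, because $\Omega$ contains all the subgroups of prime order.
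\end{proof}

\section{When $N$ is a $p$-group}\label{pgroup}

We now define $T(H)$ for a group $H\neq1$. Let $F$ be the free group on symbols $f_h$, for $h\in H$, and let $R$ be the kernel of the map $f_h\mapsto h$. Set $U=F/R'R^3$ and $W=R/R'R^3$, so that $U$ is a finite extension of the $\F_3H$-module $W$ by $H$. Call a submodule $M$ of $W$ {\it closed} if $W\widehat X\leq M$ for every $X\leq H$ of prime order that lifts to $U/M$. The module $W$ is closed. So is an intersection of closed submodules, since a subgroup that lifts to $U/M$ also lifts to $U/M_1$ whenever $M\leq M_1\leq W$. We set
$$T(H)=W/M_0,\qquad\text{where $M_0$ is the smallest closed submodule of $W$.}$$
To compute $M_0$, start from $M=0$ and keep adding the submodules generated by $W\widehat X$ for those $X$ of prime order that lift to $U/M$. By (\ref{power}), a subgroup $X=\langle gW\rangle$ of order $r$ lifts to $U/M$ exactly when $g^r\in W\widehat X+M$. Thus $T(H)$ is found by linear algebra in a space of dimension $|H|^2-|H|+1$.

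\begin{lemma}\label{test}
A group $H$ of even order is $3$-admissible if and only if $T(H)\neq0$.
\end{lemma}

\begin{proof}
If $T(H)\neq0$, then $(U/M_0,W/M_0)$ is an equal order pair by Lemma~\ref{criterion}.

Conversely, let $(G,N)$ be an equal order pair with $G/N=H$ and $N$ a $3$-group. By Lemma~\ref{basic}(c), $N$ is abelian, say of exponent $3^e$. Let $N_0$ be the subgroup of elements of $N$ of order less than $3^e$. If $g\in G\setminus N$ and $n=\ord(gN)$, then $gN_0$ has order $3n$ when $\ord(g)=3^en$, and order $n$ otherwise. So $(G/N_0,N/N_0)$ is an equal order pair, and we may assume that $N$ is elementary abelian.

Send each $f_h$ to a preimage of $h$ in $G$, choosing a nontrivial element of $N$ for $f_1$. This defines a homomorphism $U\to G$ whose kernel $M$ is a proper submodule of $W$. By Lemma~\ref{basic}(a), $(U/M,W/M)$ is an equal order pair, and so $M$ is closed by Lemma~\ref{criterion}. Hence $M_0\neq W$.
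\end{proof}

We can now prove Theorem~B, whose statement we repeat.

\begin{ThmB}
Let $H\ne1$ be a group, $p$ a prime and $\Omega=\Omega(H)$. Then $H$ is $p$-admissible if and only if $\Omega/\oh p\Omega\cong C\times L$, where $C$ is cyclic of order coprime to $p|L|$, and one of the following holds.
\begin{enumeratei}
\item $L=1$, or $p$ is odd and $L\cong\SL_2(m)$, where $m$ is $3$, $5$ or a power of $p$.
\item $p=2$, every involution of $H$ lies in $\oh 2H$, and $L$ is $\SL_2(2^a)$ with $a\geq2$, or $\Sz(2^b)$ with $b\geq3$ odd, or $\SL_2(2^a)\times\Sz(2^b)$ with $a,b\geq3$ odd and coprime.
\item $p=3$, every element of order $3$ of $H$ lies in $\oh 3H$, and $L\cong\SL_2(\ell)$ with $5<\ell\in\mathcal R\cup\{7,17\}$.
\item $p=3$, some element of order $3$ of $H$ lies outside $\oh 3H$, $L\cong\SL_2(17)$, and $T(H)\neq0$.
\end{enumeratei}
In cases {\rm (a), (b), (c)} the pair can be taken to be $(V\rtimes H,V)$ for an $\F_pH$-module $V$. In case {\rm (d)} the group $G$ never splits over $N$.
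\end{ThmB}

\begin{proof}
Suppose that $H$ is $p$-admissible. By Lemma~\ref{star} it satisfies $(\ast_p)$. The group $D=\Omega/\oh p\Omega$ embeds in $H/\oh pH$, so it has a $p'$-semiregular module by Lemma~\ref{split}(a). By Theorem~\ref{FLT}, its layer is trivial or belongs to $\mathcal L_p$. Proposition~\ref{structure} now gives $D=C\times L$. It also shows that (a), (b) or (c) holds, unless $p=3$, $L\cong\SL_2(\ell)$ with $5<\ell\in\mathcal R\cup\{7,17\}$, and some $x\in H$ of order $3$ has nontrivial image $\overline x$ in $D$.

In this last situation $\overline x\in L$. If $3$ divides $\ell-1$, then $\overline x$ is conjugate to a noncentral diagonal matrix, so it normalizes a subgroup of order $\ell$ without centralizing it. This contradicts Lemma~\ref{lifting}. Hence $\ell\neq7$, and if $\ell\in\mathcal R$ then $\ell=2^a+1$. But one of $2^a+1$ and $2^{a-1}+1=(\ell+1)/2$ is divisible by $3$, so they cannot both be prime when $\ell>5$. Therefore $\ell=17$, and (d) holds by Lemma~\ref{test}.

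Conversely, in cases (a), (b) and (c), Lemma~\ref{module} provides a norm-free $\F_pH$-module $V$, and $(V\rtimes H,V)$ is an equal order pair. In case (d), $H$ is $3$-admissible by Lemma~\ref{test}. In that case a subgroup of order $3$ not contained in $\oh 3H$ cannot lift to $G$, by Lemma~\ref{split}(a),(b) and Lemma~\ref{SL}. In particular, $G$ does not split over $N$.
\end{proof}

\begin{remark}\label{solvable}
A solvable group $H\neq1$ is $p$-admissible if and only if it satisfies $(\ast_p)$. This follows from Lemma~\ref{star}, Proposition~\ref{structure} with $E=1$, and Lemma~\ref{module}.
\end{remark}

\begin{remark}
The groups $L$ in cases (b) and (c) are not themselves $p$-admissible, but each of them occurs for a suitable $H$. Write $L=F/R$ with $F$ free of finite rank, and take $H=F/R'R^p$. By Lemma~\ref{free}, every element of order $p$ lies in $\oh pH$. Moreover $\Omega(H)$ maps onto $L$, since $L$ is generated by elements of prime order different from $p$.
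\end{remark}

The group $H=\SL_2(17)$ satisfies all the conditions of case (d) but the last, because it is not $3$-admissible by Lemma~\ref{SL}. We end the section by showing that case (d) is nevertheless not empty.

\begin{proposition}\label{seventeen}
There is a $3$-admissible group $H$ with $H/\oh 3H\cong\SL_2(17)$ that has an element of order $3$ outside $\oh 3H$.
\end{proposition}

\begin{proof}
Let $L=\SL_2(17)$, let $Y=\langle y\rangle\leq L$ have order $3$, and let $V$ be the $3'$-semiregular $kL$-module of dimension $8$ from the proof of Lemma~\ref{module}. Since $3\nmid8$, the module $V$ is not free over $kY$, so $H^2(Y,V)=\cent Vy/V\widehat Y\neq0$. Let $J$ be a nonsplit extension of $V$ by $Y$. All elements of $J\setminus V$ have order $9$.

Choose a free group $F$ of finite rank mapping onto $L$, and form
$$\Gamma=Y*F,\qquad\Delta=J*_V(V\rtimes F).$$
Then $V$ is normal in $\Delta$, we have $\Delta/V=\Gamma$, and $\Delta$ acts on $V$ through the natural map $\Gamma\to L$. The kernel $R$ of that map is free of finite rank by the Kurosh subgroup theorem. Hence its preimage $R_0$ in $\Delta$ is isomorphic to $V\times R$. Set $R_{i+1}=R_i'R_i^3$, and $G_i=\Delta/R_i$ for $i\geq1$. These groups are finite, and $J$ embeds in each of them because $V\cap R_1=1$. Furthermore, $\oh3{G_i}=R_0/R_i$ centralizes $V$ and has quotient $L$.

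We claim that, for some $i$, no element of order $3$ of $G_i$ maps to $y$. Otherwise, by compactness, there is a compatible sequence $(g_i)$ of such elements. The sequence $(g_iV)$ is an element of order $3$ in the pro-$3$ completion of $RY\leq\Gamma$. By the Kurosh theorem, $RY$ is a free product of a free group of finite rank and finitely many $\Gamma$-conjugates of $Y$. Its pro-$3$ completion is therefore the free pro-$3$ product of a free pro-$3$ group and these conjugates. By a theorem of W. Herfort and L. Ribes \cite{HR}, an element of finite order in a free pro-$3$ product is conjugate into one of the factors. It follows that $g_1$ is conjugate in $G_1$ to an element of $J\setminus V$. Then $g_1$ has order $9$, a contradiction.

Let $G=G_i$ be as in the claim. The elements of order $3$ in $L$ are all conjugate, so every element of order $3$ of $G$ lies in $\oh 3G$. Thus a subgroup of order $3$ of $H=G/V$ that lifts to $G$ acts trivially on $V$, and its norm annihilates $V$. Since $V$ is $3'$-semiregular, $(G,V)$ is an equal order pair by Lemma~\ref{criterion}. The subgroup $J/V$ of $H$ has order $3$ and is not contained in $\oh 3H$.
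\end{proof}

\section{When $G/N$ is a $p$-group}

Fix a prime $p$. If $(X,Y)$ is an equal order pair and $X/Y$ is a $p$-group, then each coset of $Y$ contains a $p$-element, so $X\setminus Y$ consists of $p$-elements. We say that such a pair is {\it marked} by $(A,\lambda)$ if $A$ is an elementary abelian normal $p$-subgroup of $X$ and $\lambda$ is a homomorphism from $A$ to a group of order $p$ such that
$$x^{\ord(x)/p}\in A\setminus\ker\lambda\qquad\text{for every }x\in X\setminus Y.$$
We do not require $\lambda$ to be $X$-invariant. The idea of using dimension subgroups of free groups to realize a given $p$-group comes from the work on Frobenius--Wielandt complements in \cite{scoppola}.

\begin{lemma}\label{marked}
For every $p$-group $H\neq1$ there is a marked pair $(X,Y)$ such that $X$ is a $p$-group and $X/Y\cong H$.
\end{lemma}

\begin{proof}
Write $H=F/R$ with $F$ free of finite rank. Let $I$ be the augmentation ideal of $\F_pR$, and set $W=I/I^2\cong R/R'R^p$. Choose a power $m$ of $p$ with $m\geq\dim W$. The subgroups $D_i=R\cap(1+I^i)$ are characteristic in $R$ and have $p$-power index. Set
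$$X=F/D_{m+1},\qquad Y=R/D_{m+1},\qquad A=D_m/D_{m+1}.$$
Since $R$ is free, multiplication identifies $I^m/I^{m+1}$ with $W^{\otimes m}$, and $r\mapsto r-1$ embeds $A$ in this vector space.

Regard $W$ as an $\F_p$-subspace of $\F_{p^m}$. The field norm restricts to a homogeneous polynomial of degree $m$ on $W$, with coefficients in $\F_p$, that vanishes only at $0$. Every monomial of degree $m$ in the coordinates of $w$ is a coordinate of $w^{\otimes m}$. So there is a linear form $\lambda$ on $W^{\otimes m}$ with $\lambda(w^{\otimes m})\neq0$ for all $w\neq0$.

Let $g\in F\setminus R$ and $n=\ord(gR)$. By Lemma~\ref{free}, the image $w$ of $g^n-1$ in $W$ is nonzero. As $g^{nm}-1=(g^n-1)^m$, the image of $g^{nm}$ in $X$ lies in $A$ and corresponds to $w^{\otimes m}$. Hence it lies outside $\ker\lambda$. The image of $g$ in $X$ therefore has order $pnm$, which depends only on $gR$.
\end{proof}

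A {\it $p$-envelope} of a group $K$ is a pair $(B,S)$ such that $S$ is a normal subgroup of index $p$ in $B$, the set $B\setminus S$ consists of $p$-elements, $K$ embeds in $S$, and $\pi(B)=\pi(K)\cup\{p\}$. It is {\it uniform} if all elements of $B\setminus S$ have the same order. The next step generalizes the passage from ${\rm M}_{10}$ to ${\rm A}_6\rtimes C_8$ in \cite[Section~6]{EOP}.

\begin{lemma}\label{uniform}
If $K$ has a $p$-envelope, then it has a uniform $p$-envelope $(X,Y)$, marked by some $(A,\lambda)$, in which the copy of $K$ meets $A$ trivially.
\end{lemma}

\begin{proof}
Let $(B,S)$ be a $p$-envelope, and let $Z$ be cyclic of order $p^n=p|B|_p$. Identify $B/S$ with $Z/Z^p$, and set
$$X=\{(b,z)\in B\times Z: bS=zZ^p\},\qquad Y=S\times Z^p.$$
For each $x\in X\setminus Y$, the element $x^{p^{n-1}}$ generates the subgroup $A$ of order $p$ of $1\times Z$. So we can take $\lambda$ to be the identity map of $A$.
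\end{proof}

The following construction is a form of the induced extension of F. Gross and L.~G. Kov\'acs \cite{GK}.

\begin{lemma}\label{induced}
Let $(X,Y)$ be marked by $(A,\lambda)$, and let $Y_0\leq Y$ satisfy $Y_0\cap A=1$. Let $(B,S)$ be a uniform $p$-envelope of some group. Then there is an epimorphism $G\to X$, whose kernel is a direct power of $S$, such that the preimage $N$ of $Y$ contains the regular wreath product $S\wr Y_0$, and $(G,N)$ is an equal order pair.
\end{lemma}

\begin{proof}
Identify the target of $\lambda$ with $B/S$. Let $T_0$ be a left transversal for $AY_0$ in $X$, so that $T=T_0Y_0$ is a transversal for $A$. For $t\in T$ and $x\in X$, write $tx=a(t,x)(t\cdot x)$ with $a(t,x)\in A$ and $t\cdot x\in T$. Consider the permutational wreath product $B^T\rtimes X$, in which $(f,x)(f',x')=(f'',xx')$ with $f''(t)=f(t)f'(t\cdot x)$. Since $a(t,xx')=a(t,x)a(t\cdot x,x')$, the set
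$$G=\{(f,x)\;:\;f(t)S=\lambda(a(t,x))\text{ for all }t\in T\}$$
is a subgroup. It maps onto $X$ with kernel $S^T$. For $y\in Y_0$ we have $a(t,y)=1$ and $t\cdot y=ty$. So the preimage of $Y_0$ is $S^T\rtimes Y_0$, which contains $S\wr Y_0$.

Let $g=(f,x)\in G$ with $x\notin Y$, and set $m=\ord(x)/p$. Then $g^m=(f_1,x^m)$ for some $f_1$, and $x^m\in A$ acts trivially on $T$. For each $t\in T$ we have $a(t,x^m)=(txt^{-1})^m$, which lies outside $\ker\lambda$ because $txt^{-1}\notin Y$. Thus every $f_1(t)$ lies in $B\setminus S$. If $p^e$ is the common order of the elements of $B\setminus S$, it follows that $\ord(g^m)=p^e$. Hence $\ord(g)=p^{e-1}\ord(x)$, and this depends only on $xY$.
\end{proof}

\begin{ThmC}
Let $H\neq1$ be a $p$-group and let $K$ be any group. There is an equal order pair $(G,N)$ such that $G/N\cong H$ and $K$ embeds in $N$ if and only if either $K$ is solvable, or $p=2$ and each nonabelian composition factor of $K$ is ${\rm A}_5$ or $\PSL_2(3^{2^r})$ for some $r\geq1$. In this case one can take $\pi(N)=\pi(K)\cup\{p\}$.
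\end{ThmC}

\begin{proof}
Suppose that the pair exists, and take $x\in G\setminus N$, so that $xN$ consists of $p$-elements. A normal subgroup having a coset of elements of odd order is solvable \cite[Theorem~B(c)]{GN}, so we may assume $p=2$. Let $S$ be a simple direct factor of a nonabelian chief factor $M/M_1$ of $G$ with $M\leq N$, and work modulo $M_1$. Let $j$ be the length of the $\langle x\rangle$-orbit of $S$. For $s\in S$, the $2$-element $(sx)^j$ induces the same automorphism on $S$ as $sx^j$. So some coset of $S$ in ${\rm Aut}(S)$ consists of $2$-elements, and by \cite[Proposition~16]{LO} this forces $S\cong\PSL_2(3^f)$ with $f$ a power of $2$. Each nonabelian composition factor of $K$ is a section of such a group $S$, and Dickson's list of subgroups \cite[II, 8.27]{huppert} gives the stated condition.

Conversely, let $K$ satisfy the condition. We show by induction on $|K|$ that $K$ has a $p$-envelope. This is clear for $K=1$. If $K$ has prime order $q$, take $(V\rtimes C_p,V)$, where $V$ is the norm-free module $\F_q[t]/(1+t+\dots+t^{p-1})$.

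Let $p=2$ and $K=\PSL_2(3^f)$ with $f=2^r$. This also covers ${\rm A}_5$, which embeds in $\PSL_2(9)$ and has the same prime divisors. Here the envelope is known \cite[Proposition~14]{LO}, and we recall the verification. Take $B=K\langle\delta\phi\rangle$, where $\delta\in{\rm PGL}_2(3^f)\setminus K$ and $\phi$ is the Frobenius automorphism, and let $S$ be the subgroup of index $2$. An element of $B\setminus S$ is represented by a semilinear map $g\psi$, where $\det g$ is a nonsquare and $\psi$ generates ${\rm Aut}(\F_{3^f})$. The determinant of the matrix $h=(g\psi)^f$ is the field norm of $\det g$, which is $-1$. The trace of $h$ lies in $\F_3$, because $h$ commutes with $g\psi$. So $h$ has two distinct eigenvalues in $\F_9$, and $h^8=1$.

Now let $1<K_1<K$ be a normal subgroup. By induction and Lemma~\ref{uniform}, $K_1$ has a uniform $p$-envelope $(B,S)$, and $K/K_1$ has a marked $p$-envelope $(X,Y)$ in which a copy $Y_0$ of $K/K_1$ meets $A$ trivially. Lemma~\ref{induced} gives an equal order pair of index $p$ whose normal subgroup contains $K_1\wr(K/K_1)$. This wreath product contains $K$ by the Kaloujnine--Krasner theorem, so the pair is a $p$-envelope of $K$.

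Finally, apply Lemma~\ref{induced}, with $Y_0=1$, to the marked pair of Lemma~\ref{marked} and a uniform $p$-envelope of $K$. The resulting pair has all the required properties.
\end{proof}

\begin{remark}\label{chief}
In \cite[Theorem~D(c)]{EOP}, it is the nonsolvable chief factors of $G$ below $N$ that are said to be isomorphic to $\PSL_2(3^{2^r})$. That statement should refer to composition factors. Indeed, let $(B,S)$ be the example of \cite[Section~6]{EOP}, where $S\cong{\rm A}_6\times C_4$ has index $2$ and all elements of $B\setminus S$ have order $8$. In $B\wr\langle\sigma\rangle$, with $\sigma$ of order $2$, set
$$N=\{(a,b):ab\in S\},\qquad G=N\cup\{(a,b)\sigma:ab\notin S\}.$$
Since $((a,b)\sigma)^2=(ab,ba)$, all elements of $G\setminus N$ have order $16$. Yet ${\rm A}_6\times{\rm A}_6$ is a minimal normal subgroup of $G$.
\end{remark}

\section{Theorem A}

It remains to consider a nilpotent $N$ whose order is not a prime power. Here Theorem~\ref{FLT} can be replaced by a theorem of M. Suzuki \cite[Theorem~E]{suzuki}: a nonsolvable group whose Sylow subgroups are cyclic or generalized quaternion has a subgroup of index at most $2$ of the form $\SL_2(\ell)\times Z$, with $\ell\geq5$ prime and $Z$ metacyclic.

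\begin{proposition}\label{frobenius}
For a group $H\neq1$, the following are equivalent.
\begin{enumeratei}
\item $H$ is $p$-admissible for at least two primes $p$.
\item $H$ is a Frobenius complement.
\item $H$ has a norm-free $\F_pH$-module for every prime $p$.
\end{enumeratei}
\end{proposition}

\begin{proof}
Assume (a). A subgroup whose order is a product of two primes has a normal subgroup of some prime order $q$. As $H$ is $p$-admissible for some $p\neq q$, the subgroup is cyclic by Lemma~\ref{star}. Hence $H$ satisfies $(\ast_t)$ for every prime $t$, and all its Sylow subgroups are cyclic or generalized quaternion. Likewise, by Lemma~\ref{SL}, $H$ contains no $\SL_2(\ell)$ with $\ell>5$ prime. By Suzuki's theorem, the layer of $\Omega(H)$ is therefore trivial or $\SL_2(5)$.

Choose an odd prime $t$ not dividing $|H|$. Proposition~\ref{structure}, applied with the prime $t$, gives $\Omega(H)=C\times L$, where $C$ is cyclic of order coprime to $t|L|$ and $L$ is $1$, $\SL_2(3)$ or $\SL_2(5)$. By Lemma~\ref{module}, $H$ has a norm-free $\F_tH$-module $V$. Since $t\nmid|H|$, no nontrivial element of $H$ fixes a nonzero vector. So $V\rtimes H$ is a Frobenius group, and (b) holds.

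Assume (b). Then $H$ acts fixed-point freely on a module of characteristic coprime to $|H|$. Its Brauer character is an ordinary character whose restriction to any nontrivial subgroup has no trivial constituent. A multiple of the sum of the Galois conjugates of this character is afforded by a $\Z H$-lattice $M$, and $M\widehat X=0$ for every subgroup $X\neq1$. Thus $M/pM$ is norm-free for every $p$, which is (c). Finally, (c) implies (a) by (\ref{power}).
\end{proof}

\begin{ThmA}
If $(G,N)$ is an equal order pair, then either $N$ or $G/N$ has prime-power order, or $G/N$ is a Frobenius complement. More precisely, let $H\neq 1$ be a group and $\pi$ a nonempty finite set of primes. There is an equal order pair $(G,N)$ with $G/N\cong H$ and $\pi(N)=\pi$ if and only if one of the following holds.
\begin{enumeratei}
\item $H$ is a Frobenius complement.
\item $H$ is a $p$-group for some $p\in\pi$.
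\item $\pi=\{p\}$, and $H$ satisfies the conditions of Theorem~B for the prime $p$.
\end{enumeratei}
When $|\pi|\geq 2$, the subgroup $N$ can be chosen nilpotent if and only if {\rm (a)} holds, and non-nilpotent if and only if {\rm (b)} holds.
\end{ThmA}

\begin{proof}
Let $(G,N)$ be an equal order pair with $G/N=H$ and $\pi(N)=\pi$. If $|\pi|=1$, then (c) holds by Theorem~B. If $|\pi|\geq2$ and $N$ is nilpotent, then (a) holds by Lemma~\ref{basic}(d) and Proposition~\ref{frobenius}.

If $N$ is not nilpotent, then (b) follows from \cite[Theorem~D(a)]{EOP}, but there is now a short direct argument. By Lemma~\ref{basic}(c), all elements of prime order of $G$ lie in $N$. Let $X$ be a subgroup minimal subject to $G=XN$. Then $Y=X\cap N$ lies in the Frattini subgroup of $X$, so it is nilpotent, and Cauchy's theorem gives $\pi(H)\subseteq\pi(Y)\subseteq\pi$. Suppose that $|\pi(H)|\geq2$. The nilpotent case, applied to $(X,Y)$, shows that $H$ is a Frobenius complement. So $\zent H\neq1$ by \cite[V, 8.18]{huppert}, and $H$ has an element $xN$ of order $rs$ for distinct primes $r$ and $s$. The $r$-part $x_r$ and the $s$-part $x_s$ of $x$ both lie outside $N$, and $x_r^r\in\cent N{x_s}$. By Lemma~\ref{basic}(b), $x_r$ has order $r$, a contradiction. Hence (b) holds.

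Conversely, assume (a). For each $p\in\pi$ choose a norm-free $\F_pH$-module, and let $N$ be the direct sum of these modules. Then $(N\rtimes H,N)$ is an equal order pair with $N$ abelian and $\pi(N)=\pi$. If (b) holds, apply Theorem~C to a solvable group $K$ with $\pi(K)=\pi$, chosen non-nilpotent when $|\pi|\geq2$. If (c) holds, apply Theorem~B.
\end{proof}

We close with two applications.

\begin{remark}
A subgroup $N$ of $G$ is {\it isolated} if $\langle x\rangle\cap N=1$ for all $x\notin N$. For a normal subgroup this means $\ord(x)=\ord(xN)$ for all $x\notin N$. So if $1<N<G$, then $(G,N)$ is an equal order pair, $N$ is nilpotent, and every subgroup of prime order of $G/N$ lifts to $G$. The last property excludes case (d) of Theorem~B, by the end of its proof. On the other hand, a norm-free module $V$ is isolated in $V\rtimes H$. This determines the factor groups in the problem posed in \cite{T}: a group $H\neq1$ is the quotient of a group by an isolated normal subgroup $N\neq1$ with $\pi(N)=\pi$ if and only if $H$ is a Frobenius complement, or $\pi=\{p\}$ and $H$ is as in (a), (b) or (c) of Theorem~B.
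\end{remark}

\begin{remark}
By \cite[Proposition~5.3]{EOP}, the Fitting height of $G$ is at most $4$ when $G$ is solvable and $N$ is nilpotent, and it is asked there whether a non-Frobenius group attains this bound. The answer is yes. The binary octahedral group $H$ is a Frobenius complement of order $48$ and Fitting height $3$, so it has a norm-free $\F_3H$-module $V$. Since $V$ is $3'$-semiregular and $\oh 3H=1$, the group $G=V\rtimes H$ has $\fit G=V$. Thus $G$ has Fitting height $4$, and it is not a Frobenius group because $\fit G$ is not a Hall subgroup.
\end{remark}

\end{document}
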